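# A Lefschetz formula for sutured Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl, Juhász and Rasmussen identified the Euler characteristic of sutured Floer homology, that is, the supertrace of the identity, with a torsion invariant. We compute the supertrace of a finite-order symmetry of an arbitrary connected balanced sutured manifold, in every Spin$^c$ structure, from the torsion of the quotient and the branch set. The order is arbitrary and the action need not be free. As an application we prove the conjecture of Boyle, Rouse and Williams that the Alexander polynomial of a periodic or freely periodic L-space knot is a product of cyclotomic polynomials.

## 1. Introduction

### Known results

Let $X$ be a connected sutured manifold with $\chi(R_+)=\chi(R_-)$ and $R_\pm\neq\emptyset$. Friedl, Juhász and Rasmussen [FJR] define a finitely supported torsion function $T_X:\mathrm{Spin}^c(X)\to\mathbb Z$. Its sign is fixed by a homology orientation, meaning an orientation of $H_*(X,R_-;\mathbb R)$. Put
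$$Z(X)=\sum_{\mathfrak s}T_X(\mathfrak s)[\mathfrak s]\in\mathbb Z[\mathrm{Spin}^c(X)].$$
The group ring of $H_1(X)$ acts by $[h][\mathfrak s]=[\mathfrak s+h]$. The main theorem of [FJR] says that, for a balanced sutured manifold $(M,\gamma)$,
$$\sum_{\mathfrak s}\chi\big(SFH(M,\gamma,\mathfrak s)\big)[\mathfrak s]=Z(M).\tag{1}$$

There are now versions of this theorem for bordered manifolds [Pe, HLW], bordered sutured manifolds [MR] and sutured instanton homology [LY]. None of them takes symmetries into account.

For manifolds with symmetry, localization gives rank inequalities [Hen, La, LM, BP]. Hendricks [Hen] also recovered Murasugi's congruence for periodic knots by counting invariant generators modulo a prime. Lin, Ruberman and Saveliev [LRS] computed Lefschetz numbers on the reduced monopole Floer homology of certain closed branched covers, in terms of signatures and Frøyshov invariants. Baldridge [Ba] expressed the Seiberg–Witten invariants of 4-manifolds with a fixed-point-free circle action through the quotient orbifold. His formula, together with the orbifold invariants of Chen [Ch] and Wong [Wo], suggests the shape of the formula below.

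To my knowledge, no general formula for the Lefschetz number of a symmetry on sutured Floer homology was known.

### New results

Throughout, $(M,\gamma)$ is connected and balanced. Let $f$ be an orientation-preserving diffeomorphism of finite order $n$ that preserves the sutures and each of $R_\pm$. Let $G=\langle f\rangle$.

Point stabilizers are cyclic groups of rotations. So $\bar M=M/G$ is a sutured manifold, and $\pi:M\to\bar M$ is branched over a properly embedded 1-manifold $B$ disjoint from the sutures. Call an arc of $B$ *turning* if both its ends lie in $\bar R_+$ or both lie in $\bar R_-$.

If $f$ reverses the homology orientation, it exchanges the two $\mathbb Z/2$-gradings, and there is nothing to compute. We assume that it preserves the homology orientation. This is automatic if no arc is turning. In that case the Lefschetz fixed point theorem shows that $H_1(M,R_-;\mathbb R)$ and $H_2(M,R_-;\mathbb R)$ have the same character.

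By the naturality theorem of Abouzaid and Manolescu [AM], $f$ induces an automorphism $f_*$ of $SFH(M,\gamma;\mathbb Z)$. It is defined up to one overall sign, and $f_*^n=\pm\mathrm{id}$. Set
$$\mathcal L(f)=\sum_{f\mathfrak s=\mathfrak s}\operatorname{str}\big(f_*\mid SFH(M,\gamma,\mathfrak s)\otimes\mathbb Q\big)\,[\mathfrak s],$$
where $\operatorname{str}$ is the trace in even degree minus the trace in odd degree.

Suppose that no arc is turning. Then $\bar M$ is balanced, by the Riemann–Hurwitz formula. Orient the arcs of $B$ from $\bar R_-$ to $\bar R_+$, and orient its circles $B_1,\dots,B_m$ arbitrarily. Lifting vector fields that are positively tangent to $B$ defines a map
$$\pi^*:\mathrm{Spin}^c(\bar M)\to\mathrm{Spin}^c(M)$$
(see §2.2). Let $k_j$ be the branching order along $B_j$. Let $c_j\in H_1(M)$ be the class of $\pi^{-1}(B_j)$, with each component counted once. Define
$$\mathcal Z(f)=\prod_{j=1}^m\big(1+[c_j]+\dots+[c_j]^{k_j-1}\big)\cdot\pi^*Z(\bar M).$$
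If some arc is turning, define $\mathcal Z(f)=0$.

**Theorem A.** *We have $\mathcal L(f)=\pm\mathcal Z(f)$, with a single sign for all Spin$^c$ structures. If $n$ is odd, $f_*$ is normalized by $f_*^n=\mathrm{id}$, and $M$ and $\bar M$ carry corresponding homology orientations (§7), then the sign is $+$.*

The case $f=\mathrm{id}$ is (1), including its sign. The proof uses (1) for quotient manifolds. For even $n$, the undetermined sign is the ambiguity of $f_*$ itself.

Since $f_*$ has finite order, the absolute value of each coefficient of $\mathcal Z(f)$ is a lower bound for the rank of the corresponding group $SFH(M,\gamma,\mathfrak s)$. This bound can be nonzero when (1) gives nothing. For example, take the $n$-fold cyclic branched cover of an $l$-component link in $S^3$, remove a ball about a fixed point, and give the boundary one suture. The coefficients of $\mathcal Z(f)$ sum to $\pm n^{l-1}$, whereas $Z(M)=0$ if $b_1(M)>0$.

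Write $\doteq$ for equality up to multiplication by $\pm t^k$.

**Theorem B.** *Let $K\subset S^3$ be a nontrivial L-space knot, and let $n\ge2$.*

1. *If $K$ has period $n$, with quotient knot $\bar K$ and linking number $\ell$ with the axis, then $\Delta_K(t)\doteq\Delta_{\bar K}(t^n)\,\Delta_{T(n,\ell)}(t)$.*
2. *If $K$ has free period $n$, then $\Delta_K\doteq\Delta_{\bar K}$, where $\Delta_{\bar K}$ is the Alexander polynomial of the quotient of the knot exterior.*

*In both cases $\Delta_K$ is a product of cyclotomic polynomials.*

The last assertion was conjectured by Boyle, Rouse and Williams [BRW], who gave computational evidence in low genus.

The main difficulty in Theorem A comes from the circles in the branch set, because in their presence a Heegaard diagram of the quotient does not lift to one of $M$. We first treat actions without such circles (§4). We then remove the circles by drilling out arcs (§5) and performing a large equivariant surgery (§6).

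## 2. Preliminaries

### 2.1 Euler chains and Dehn filling

We use the conventions of [FJR, §3]. A Spin$^c$ structure is a homology class of nowhere zero vector fields pointing inward along $R_-$ and outward along $R_+$.

Given a handle decomposition relative to $R_-$, an *Euler chain* is a 1-chain with boundary $\sum(-1)^{\operatorname{ind}p}p$, where $p$ runs over the centres of the handles. Modifying the gradient along an Euler chain gives a Spin$^c$ structure. Adding a cycle $h$ to the chain changes $\mathfrak s$ to $\mathfrak s+h$; this fixes the sign of the action of $H_1$.

The structure $\mathfrak s(x)$ of a Heegaard Floer generator $x$ is represented by the flow lines through its coordinates. Introducing a cancelling pair of handles adds the arc joining their centres.

Suppose a balanced manifold $X$ is obtained from $N$ by filling torus components of $R_+(N)$. Orient the cores of the filling solid tori. Each solid torus consists of a 2-handle and a 3-handle centred on the core. The *negative side* of the meridian disc, and of its boundary curve, is the side from which the core arrives.

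Define
$$\phi:\mathrm{Spin}^c(N)\to\mathrm{Spin}^c(X)$$
by adding to an Euler chain the positively oriented half of each core that runs from the 3-handle to the 2-handle. The gradient runs backwards along this half and forwards along the other. So, in terms of vector fields, $\phi$ extends a field over $D^2\times S^1$ by
$$-r\,\partial_r+(1-r^2)\,\partial_t.\tag{2}$$

We need the following form of Turaev's filling formula [Tu].

**Lemma 1.** *If the classes $h_i\in H_1(X)$ of the cores have infinite order, then*
$$\prod_i(1-[h_i])\,Z(X)=\pm\phi_*Z(N).$$

*Proof.* The torsion $\tau(X,\mathfrak s)\in\mathbb Z[H_1(X)]$ satisfies $\tau(X,\mathfrak s+h)=[h]\tau(X,\mathfrak s)$, and $T_X(\mathfrak s)$ is its constant term. Hence $Z(X)=\tau(X,\mathfrak s)^\vee[\mathfrak s]$, where $[h]^\vee=[-h]$. The same holds for $N$.

Lift each new pair of handles so that they are joined by a lift of the chosen half of the core. Relative to $N$, the boundary of the $i$-th 3-handle is then $\pm(1-[-h_i])$ times the $i$-th 2-handle. This factor is nonzero in every field summand of the total quotient ring of $\mathbb Z[H_1(X)]$. Multiplicativity of torsion therefore shows that $\tau(X,\phi(e))\prod_i(1-[-h_i])$ is the image of $\pm\tau(N,e)$. The sign depends only on the ordering and orientations of the handles. Now apply $\vee$. ∎

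### 2.2 Pullback

Assume no arc is turning. Since $B$ is one-dimensional and $S^2$ is simply connected, each $\bar{\mathfrak s}$ has a representative that points in the positive $B$-direction on a fixed tubular neighbourhood of $B$. This field lifts to a nowhere zero $G$-invariant field on $M$.

Two such fields differ by an obstruction class in $H_1(\bar M\setminus B)$, and their lifts differ by its transfer. The kernel of $H_1(\bar M\setminus B)\to H_1(\bar M)$ is generated by meridians, whose transfers vanish in $H_1(M)$. Thus $\pi^*$ is well defined, and
$$\pi^*(\bar{\mathfrak s}+h)=\pi^*\bar{\mathfrak s}+\pi^!h,\qquad \pi^![B_j]=k_jc_j,\tag{3}$$
where $\pi^!$ is the transfer.

Note that $\mathcal Z(f)$ is supported on $G$-fixed structures. Also, since (2) is rotationally invariant, pullback commutes with $\phi$ for equivariant Dehn fillings.

### 2.3 Floer-theoretic input

We use the integral theory of [AM], in which the Heegaard tori carry Lie group Pin structures and coupled orientations. Write $HF(\boldsymbol\xi,\boldsymbol\xi')$ for the Floer homology of an admissible balanced diagram $(\Sigma,\boldsymbol\xi,\boldsymbol\xi')$. All domains have multiplicity zero along $\partial\Sigma$.

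We use the following standard facts; see [AM], and also [Ju, Ga] and [Se, §11].

**(F1)** Triangle counts give associative products on homology. They are natural under diffeomorphisms and compatible with the isotopies used to achieve admissibility. Holomorphic polygons, and the strips counted by a change of almost complex structure, have nonnegative domains. In a change of almost complex structure, the zero domains contribute the identity.

**(F2)** Call attaching sets *equivalent* if they differ by isotopies and handleslides. Suppose $\boldsymbol\xi'$ is equivalent to $\boldsymbol\xi$, or to a set obtained from $\boldsymbol\xi$ by replacing some curves with geometrically dual curves. Then $HF(\boldsymbol\xi,\boldsymbol\xi')$ is the homology of a torus as a relatively graded group. Let $\Theta_{\xi\xi'}$ generate its top group. For equivalent sets, multiplication by $\Theta_{\xi\xi'}$ is the transition isomorphism, up to one overall sign.

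**(F3)** The chain group is a sum of $\mathbb Z/2$-graded orientation lines $o(x)$. The line $o(x)$ depends functorially and continuously on the linear data at $x$: the symplectic tangent space, the two Lagrangian subspaces, their Pin structures and the coupled orientation. The nontrivial automorphism of either Pin structure acts by $-1$.

Consider $V$ and the graph of a nondegenerate symmetric form $b$ in $T^*V$, with their structures identified by projection. For this pair, the line is the orientation line of the negative space of $b$, in degree $\operatorname{ind}b$. This is the usual comparison with Morse theory. Conventions that replace $b$ by $-b$ or shift the degree affect only an overall sign in §4.

## 3. Invariant diagrams

Let $C=C_1\cup\dots\cup C_r$ be the preimage of the circles of $B$; possibly $r=0$. Let $N$ be the complement of an invariant open tubular neighbourhood of $C$. Put the new boundary tori $Y_1,\dots,Y_r$ in $R_+(N)$, and write $Y=\bigcup Y_i$ and $\bar N=N/G$.

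**Lemma 2.** *There is a $G$-invariant sutured Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\delta)$ for $N$ with the following properties.*

1. *If no arc is turning, $G$ permutes the curves freely, and the quotient is a diagram for $\bar N$ in which the branch arcs are flow lines.*
2. *If some arc is turning, a nontrivial subgroup of $G$ preserves one of the curves and rotates it freely.*
3. *Let $P_i$ be the component of $\Sigma\setminus\boldsymbol\delta$ that is a punctured copy of $Y_i$. Some curve $\delta_i\in\boldsymbol\delta$ has $P_i$ on one side and a component meeting $\partial\Sigma$ on the other.*

*Proof.* In $\bar N$, choose an auxiliary arc from each new torus to $\bar R_+$. Remove tubular neighbourhoods of these arcs and of the branch arcs. Give the tube about an arc from $\bar R_-$ to $\bar R_+$ a meridional suture. Assign each other tube to whichever of $R_\pm$ contains its ends.

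The result is connected and has $R_\pm\ne\emptyset$. It therefore has a handle decomposition relative to $R_-$ with only 1- and 2-handles. Lift the associated diagram to the unbranched cover.

Now put the tubes back. A tube with a suture caps off a boundary component of the Heegaard surface. A tube in $R_-$ adds its meridian as an $\alpha$-curve, and a tube in $R_+$ adds its meridian as a $\delta$-curve. These meridians can be chosen in the quotient, away from the feet of the other handles.

The meridians over turning arcs give (2). The meridians over auxiliary arcs give (3). Statement (1) follows from the construction. ∎

Filling $Y_i$ adds a 2-handle along a curve in $P_i$, and a 3-handle that cancels the handle of $\delta_i$. Put $\boldsymbol\delta^0=\boldsymbol\delta\setminus\{\delta_1,\dots,\delta_r\}$, and let $\mu_i\subset P_i$ be a meridian of $C_i$. Then
$$(\Sigma,\boldsymbol\alpha,\boldsymbol\beta),\qquad \boldsymbol\beta=\boldsymbol\delta^0\cup\{\mu_1,\dots,\mu_r\},$$
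is a balanced diagram for $M$.

The set $\boldsymbol\beta$ need not be invariant. However, $f\boldsymbol\beta$ defines the same compression body, so it is equivalent to $\boldsymbol\beta$. By (F2),
$$f_*(x)=\pm f(x)\cdot\Theta_{f\beta,\beta}.\tag{4}$$

Let $P$ be an invariant regular neighbourhood of $\boldsymbol\delta\cup P_1\cup\dots\cup P_r$. Since $R_\pm(\gamma)$ have no closed components, every component of $\Sigma\setminus P$ and of $\Sigma\setminus\boldsymbol\alpha$ meets $\partial\Sigma$.

Push a finger from each side of each $\alpha$-curve almost to $\partial\Sigma$, as in [Ju]. Do this in $\Sigma/G$, away from the branch points, and lift. Write $\partial_\alpha D$ for the part of the boundary of a domain $D$ that lies on $\boldsymbol\alpha$.

**Lemma 3.** *Let $D\ge0$ be a domain bounded by arcs of $\boldsymbol\alpha$ and of curves in $P$. If $\partial_\alpha D$ is a cycle, then $\partial_\alpha D=0$ and $D$ vanishes outside $P$.*

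*Proof.* Write $\partial_\alpha D=\sum a_k\alpha_k$. Starting from $\partial\Sigma$ and crossing the two finger tips of $\alpha_k$, we find multiplicities $a_k$ and $-a_k$. So $a_k=0$. Thus $D$ is locally constant on $\Sigma\setminus P$, and hence zero there. ∎

## 4. Actions without branch circles

**Proposition 4.** *If $r=0$, then $\mathcal L(f)=\pm\mathcal Z(f)$.*

*Proof.* Here $\boldsymbol\beta=\boldsymbol\delta$ is invariant. The diagram is admissible, by Lemma 3 and the linear independence of the $\beta$-curves. The map $f_*$ is induced by the tautological action of $f$, followed by a change of almost complex structure. By the Hopf trace formula, it suffices to compute the diagonal entries of this chain map.

A contribution to the entry at $x$ has a domain $D\ge0$ from $f(x)$ to $x$. Then $\sum_{g\in G}gD$ is a nonnegative periodic domain, so $D=0$. Therefore only fixed generators contribute. A fixed generator $x$ contributes $\epsilon(x)[\mathfrak s(x)]$, where $\epsilon(x)=\pm1$ is the supertrace of $f$ on $o(x)$.

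If some arc is turning, Lemma 2(2) shows that no generator is fixed. So $\mathcal L(f)=0$.

Otherwise, the fixed generators are exactly the preimages $x=\pi^{-1}(\bar x)$ of generators of the quotient diagram. The gradient and its modification along the flow lines of $\bar x$ both lift, so $\mathfrak s(x)=\pi^*\mathfrak s(\bar x)$. By (1) for $\bar M$, it remains to show that $\epsilon(x)$ is the intersection sign of $\bar x$, up to a sign independent of $x$. We may assume that the diagram has at least one curve.

Use invariant arclength framings to identify the tangent spaces of the two Heegaard tori with fixed vector spaces $V_\alpha$ and $V_\beta$. In these framings the Pin structures, the action of $f$ and its lifts to the Pin structures are all constant.

Both spaces are free $\mathbb R[G]$-modules of the same rank. Identify them equivariantly with one space $V$. After composing with a reflection in an invariant vector if necessary, this identification respects the coupled orientation. Lift it to the Pin structures. The two lifts of $f$ then agree up to a fixed sign.

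The only remaining datum at $x$ is the invariant nondegenerate bilinear form $b_x$ on $V$ given by the symplectic pairing of $V_\alpha$ with $V_\beta$. By (F3), $\epsilon$ extends to a locally constant function on the space of all such forms.

Write $V=V_+\oplus V_-\oplus V'$, where $f=\pm1$ on $V_\pm$ and $f$ has no real eigenvalue on $V'$. The space of invariant nondegenerate forms is a product of $GL(V_+)$, $GL(V_-)$ and complex general linear groups. So every component contains a symmetric form $b$ that is positive definite on $V'$.

For such a form, let $i_\pm$ be its index on $V_\pm$. By (F3), up to a constant sign,
$$\epsilon(b)=(-1)^{i_++i_-}\cdot(-1)^{i_-}=\operatorname{sign}\det(b|_{V_+}).$$
By local constancy, the outer equality holds for every invariant nondegenerate form.

In the bases of $V_+$ given by orbit sums of curves, $b_x|_{V_+}$ is a monomial matrix. Its nonzero entries have the signs of the local intersections of $\bar x$. The sign of its determinant is therefore the intersection sign of $\bar x$, up to a constant. ∎

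## 5. Drilling

From now on assume $r>0$. Let $A\subset N$ be a $G$-invariant union of disjoint arcs from $R_-(\gamma)$ to $R_+(\gamma)$, disjoint from $\pi^{-1}(B)$. Let $M^\circ$ be the exterior of $A$ in $M$, with a meridional suture on each new tube. It is balanced, and $f$ restricts to a symmetry $f^\circ$ of it. Extending vector fields along the tubes gives a map $\iota:\mathrm{Spin}^c(M^\circ)\to\mathrm{Spin}^c(M)$.

**Lemma 5.** $\mathcal L(f)=\pm\iota_*\mathcal L(f^\circ)$ *and* $\mathcal Z(f)=\pm\iota_*\mathcal Z(f^\circ)$.

*Proof.* Apply Lemma 2 to $M^\circ$ to obtain a surface $\Sigma^\circ$. Capping off the boundary circles that belong to $A$ gives a surface $\Sigma$ for $M$, with the same curves. The capping discs lie outside $P$. Perform the finger moves of §3 in $\Sigma$, avoiding these discs.

Isotope $\boldsymbol\beta$ inside $P$ so that it is transverse to $f\boldsymbol\beta$. Push fingers from both sides of each $\beta$-curve almost to $\partial P$, with tips in distinct free $G$-orbits. By Lemma 3, a nonnegative periodic domain of $(\boldsymbol\alpha,f\boldsymbol\beta,\boldsymbol\beta)$ has no $\alpha$-boundary and vanishes outside $P$. The new fingers force the rest of its boundary to vanish. So this triple is admissible.

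Every domain of $(f\boldsymbol\beta,\boldsymbol\beta)$ is supported in $P$. Hence the same cycle represents $\Theta_{f\beta,\beta}$ for $\Sigma$ and for $\Sigma^\circ$. The two chain maps defined by (4) have the same generators, with the same parities. They differ only in that the map for $\Sigma$ also counts polygons covering the capping discs.

A contribution to the diagonal entry at $x$ has a total domain $D\ge0$ for which $\partial_\alpha D$ joins $f(x)$ to $x$. The $\alpha$-boundary of $\sum_{g\in G}gD$ is therefore a cycle. By Lemma 3 this sum vanishes outside $P$, and so does $D$. Thus the two chain maps have the same diagonal entries. This proves the first identity.

For the second, drilling does not change whether there is a turning arc, so assume there is none. A diagram for $\bar M^\circ$ caps off to a diagram for $\bar M$ with the same generators. By (1), $Z(\bar M^\circ)$ maps to $\pm Z(\bar M)$. Finally, $\iota$ commutes with pullback, and inclusion preserves the classes $c_j$. ∎

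Every component of $\partial M$ meets both $R_-$ and $R_+$. So $H_1(N,\partial M)$ is generated by finitely many arcs from $R_-$ to $R_+$. Choose them generically, and let $A$ be the union of their orbits. Then $H_1(N,\partial M\cup A)=0$. Writing $N^\circ=N\cap M^\circ$, duality and excision give
$$H_2(N^\circ,Y)\cong H^1(N,\partial M\cup A)=0.$$

By Lemma 5 we may replace $M$ by $M^\circ$. Thus we may assume $H_2(N,Y)=0$, which implies:

**(H)** The map $H_1(Y)\to H_1(N)$ is injective. Every Dehn filling of $N$ along $Y$ has $H_2=0$, and the classes of its cores are linearly independent.

## 6. Removing the branch circles

The winding construction and the small triangles in this section are adapted from the large surgery argument of Ozsváth and Szabó [OS, §4].

### 6.1 An equivariant surgery

Give the $C_i$ the orientations lifted from $B$, and choose longitude classes $\lambda_i$ equivariantly.

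The stabilizer of $C_i$, of order $n_i$, acts on $Y_i$ by translations. A generator translates by $(p\lambda_i+q\mu_i)/n_i$, where $\gcd(p,q,n_i)=1$. Replacing $\lambda_i$ by $\lambda_i+w\mu_i$ replaces $q$ by $q-wp$. Taking $w$ to be the product of the primes that divide $n_i$ but not $q$, we arrange that $\gcd(q,n_i)=1$.

Let $Q$ be a positive multiple of $n$, to be chosen later. Let $M'$ be the filling of $N$ along the slopes
$$\sigma_i=\lambda_i+Q\mu_i.$$
The map $f|_N$ extends to a symmetry $f'$ of $M'$. The action is free on the new solid tori, because $q-Qp$ is coprime to $n_i$. The symmetry $f'$ preserves the homology orientation, because for either filling the second and third homology groups relative to $N$ are isomorphic representations. So Proposition 4 applies to $f'$.

Represent $\mu_i$ and $\lambda_i$ by curves in $P_i$ that meet once. Choose a thin annulus
$$W_i=\{(u,v)\in[-1,1]\times\mathbb R/\mathbb Z\}$$
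about $\mu_i=\{u=0\}$. Arrange that $\lambda_i$ crosses it along $v=0$ in the direction of increasing $u$, and that $\boldsymbol\alpha$ meets it in segments $v=v_0\in(0,1)$. Orient $\mu_i$ by increasing $v$. Let $\sigma_i$ agree with $\lambda_i$, except that for $0\le u\le1$ it follows the spiral $v=Qu$.

A segment $v=v_0$ meets the spiral in $Q$ points. In the universal cover of $W_i$ they are represented by
$$\big((v_0+\ell)/Q,\;v_0+\ell\big),\qquad 0\le\ell<Q.$$
Call $\ell$ the *level* of the point. Each such point spans an embedded triangle with $(0,0)$ and $(0,v_0+\ell)$.

Choose the direction of $v$ so that these triangles are positively oriented for the ordered triple $(\alpha,\mu_i,\sigma_i)$. This choice depends only on the orientations of $\Sigma$ and $\lambda_i$. Hence the oriented classes $\mu_i$ are permuted by $G$.

Orient the new cores so that they represent $-\mu_i$. The negative side of $\mu_i$ is then the side of smaller $u$, and the same is true of the spiral part of $\sigma_i$. Let $\phi$ and $\phi'$ be the filling maps from $\mathrm{Spin}^c(N)$ to $\mathrm{Spin}^c(M)$ and $\mathrm{Spin}^c(M')$.

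Let $\boldsymbol\eta$ consist of the $\sigma_i$ and small translates of the curves of $\boldsymbol\delta^0$, each translate meeting its original twice. Then $(\Sigma,\boldsymbol\alpha,\boldsymbol\eta)$ represents $M'$. Define
$$\Psi:SFH(M)\to SFH(M'),\qquad \Psi(x)=x\cdot\Theta_{\beta\eta}.$$

**Lemma 6.** $\Psi f_*=\pm f'_*\Psi$.

*Proof.* The maps $f$ and $f'$ agree on $\Sigma$. By (4) and associativity, the two sides send $x$ to
$$\pm f(x)\cdot(\Theta_{f\beta,\beta}\cdot\Theta_{\beta\eta})\qquad\text{and}\qquad\pm f(x)\cdot\big(f(\Theta_{\beta\eta})\cdot\Theta_{f\eta,\eta}\big).$$
By (F2), each expression in parentheses is the image of a top generator under a transition isomorphism. So both generate the top group $\mathbb Z$ of $HF(f\boldsymbol\beta,\boldsymbol\eta)$, and they agree up to sign. ∎

### 6.2 Lifting the Spin$^c$ structures of generators

Let $q_i\in Y_i$ be the endpoint of the flow line leaving the centre of the $\delta_i$-handle. It lies outside $W_i\cup\lambda_i$.

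Let $y$ be a generator of either diagram. Identify its coordinates on translates of $\boldsymbol\delta^0$ with the nearest points on $\boldsymbol\delta^0$. Let $y_i$ be its coordinate on the $i$-th filling curve, $\mu_i$ or $\sigma_i$. Choose a path in $Y_i$ from $y_i$ to $q_i$ that leaves the filling curve on its negative side and does not meet it again.

Define $e(y)\in\mathrm{Spin}^c(N)$ by the following Euler chain. Take the flow lines through the coordinates on $\boldsymbol\delta^0$. For each $i$, add the path that follows the flow from the 1-handle through $y_i$ up to $Y_i$, continues along the chosen path to $q_i$, and descends to the centre of the $\delta_i$-handle.

Compare this with the Euler chain of $y$ in the filled manifold, including the arcs that cancel the 3-handles. For each $i$, the difference is a path in the solid torus from the centre of the 3-handle to the centre of the new 2-handle. It arrives from the negative side and does not otherwise meet the meridian disc. So it is homotopic to the half of the core used in §2.1. Hence
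$$\mathfrak s(y)=\phi(e(y))\quad\text{or}\quad\mathfrak s(y)=\phi'(e(y)),\tag{5}$$
according to the diagram.

We choose the paths as follows.

* From $(0,v_0)\in\mu_i$, go to $(-1,v_0)$, and then to $q_i$ in the disc $Y_i\setminus(W_i\cup\lambda_i)$.
* From a point on the spiral, travel back alongside the spiral to $(0,v_0)$, and continue as in the first case.
* From a point of $\sigma_i$ outside $W_i$, leave on the negative side and stay in that same disc.

For a generator $x$ of $(\boldsymbol\alpha,\boldsymbol\beta)$, let $x^{\ell}$ be the generator of $(\boldsymbol\alpha,\boldsymbol\eta)$ obtained by moving each $x_i$ along its $\alpha$-segment to level $\ell_i$. Travelling back alongside the spiral winds $-\ell_i$ times around $W_i$, so
$$e(x^\ell)=e(x)-\sum_i\ell_i\mu_i.\tag{6}$$

More generally, assign level $0$ to points of $\sigma_i$ outside $W_i$. Then there is a finite set $\mathcal E\subset\mathrm{Spin}^c(N)$, independent of $Q$ and containing all the $e(x)$, such that every generator $y$ of $(\boldsymbol\alpha,\boldsymbol\eta)$ with levels $\ell_i$ satisfies
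$$e(y)\in\mathcal E-\sum_i\ell_i\mu_i.\tag{7}$$

### 6.3 Choosing the surgery

Let $\mathcal S$ be the finite set of structures at which $\mathcal L(f)$ or $\mathcal Z(f)$ is nonzero. All of them are $G$-fixed.

By (H), the fibres of $\phi$ are torsors over the permutation module $\bigoplus_i\mathbb Z\mu_i$. The first cohomology of a finite group with coefficients in an integral permutation module vanishes. So each $\mathfrak s\in\mathcal S$ has a $G$-fixed lift $e\in\mathrm{Spin}^c(N)$. Choose one for each $\mathfrak s$.

Put $\Lambda=\pi^*Z(\bar N)$ if no arc is turning, and $\Lambda=0$ otherwise. Choose a positive integer $\rho$ such that $|b_i|<\rho$ for all $i$ whenever $e$ is a chosen lift and
$$e+\sum_i(a_i\lambda_i+b_i\mu_i)\in\mathcal E\cup\operatorname{supp}\Lambda.$$
This is possible by (H). Fix a multiple $Q\ge2\rho$ of $n$.

To $\mathfrak s=\phi(e)\in\mathcal S$ associate the $G$-fixed structure
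$$\mathfrak s'=\phi'\Big(e-\rho\sum_i\mu_i\Big).$$

**Lemma 7.** *The component $SFH(M,\mathfrak s)\to SFH(M',\mathfrak s')$ of $\Psi$ is an isomorphism.*

*Proof.* We first match the generators. Suppose $\mathfrak s(y)=\mathfrak s'$. By (5) and (7), there are integers $a_i$ such that
$$e+\sum_i(a_i\lambda_i+b_i\mu_i)\in\mathcal E,\qquad\text{where }\ \rho+b_i=\ell_i+a_iQ.$$
Since $0<\rho+b_i<Q$ and $0\le\ell_i<Q$, we get $a_i=0$ and $\ell_i=\rho+b_i>0$. So every $y_i$ lies on the spiral. By (6), $y=x^\ell$ for a generator $x$ with $e(x)=e+\sum b_i\mu_i$, and thus $\mathfrak s(x)=\mathfrak s$.

Conversely, each $x$ with $\mathfrak s(x)=\mathfrak s$ determines such integers $b_i$ uniquely, and hence a unique $\ell$. We obtain a bijection $x\mapsto x'$ between the generators in $\mathfrak s$ and those in $\mathfrak s'$.

Let $\psi_x$ be the triangle class from $x$ and $\Theta_{\beta\eta}$ to $x'$ formed by the triangles in the $W_i$ and the usual thin triangles along $\boldsymbol\delta^0$. Its pieces lie in disjoint annuli and lift to embedded triangles in their universal covers. By the Riemann mapping theorem it contributes $\pm1$, as in [OS, §4].

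Next consider a periodic domain of $(\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\eta)$. Its boundary is null-homologous in $N$, so by (H) it involves no $\mu_i$ or $\sigma_i$. Since $H_2(M)=0$, the domain is a combination of the thin periodic domains between $\boldsymbol\delta^0$ and its translates. In particular, the triple is admissible.

For generators $x,z$ in $\mathfrak s$, there is a unique domain $D_{xz}$ from $x$ to $z$, again because $H_2(M)=0$. The condition $D_{xz}\ge0$ therefore defines a partial order.

Suppose $\psi\ge0$ contributes $z'$ to $\Psi(x)$. Then $\psi-\psi_z-D_{xz}$ is periodic. So $\psi=D_{xz}$ outside a thin neighbourhood of $\boldsymbol\beta$. Every region of $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ has points outside this neighbourhood, and hence $D_{xz}\ge0$.

If $z=x$, then $\psi-\psi_x$ is a combination of thin periodic domains. A nonzero combination has a negative multiplicity next to the lower intersection point of some curve with its translate. There $\psi_x$ vanishes. So $\psi=\psi_x$.

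The chain map is thus triangular with diagonal entries $\pm1$. ∎

By Lemmas 6 and 7 and Proposition 4, for every $\mathfrak s\in\mathcal S$ the coefficients satisfy
$$\mathcal L(f)(\mathfrak s)=\pm\mathcal L(f')(\mathfrak s')=\pm\mathcal Z(f')(\mathfrak s').\tag{8}$$
The signs do not depend on $\mathfrak s$, since $\Psi$ is homogeneous modulo $2$.

If some arc is turning, the right side of (8) is zero and we are done. Otherwise, the following lemma completes the proof that $\mathcal L(f)=\pm\mathcal Z(f)$.

**Lemma 8.** *If no arc is turning, then $\mathcal Z(f')(\mathfrak s')=\pm\mathcal Z(f)(\mathfrak s)$, with a sign independent of $\mathfrak s\in\mathcal S$.*

*Proof.* Let $\lambda_{(j)}$ and $\mu_{(j)}$ be the sums of the $\lambda_i$ and of the $\mu_i$ over the components of $\pi^{-1}(B_j)$.

Both $\bar M$ and $\bar M'$ are Dehn fillings of $\bar N$. Their cores have transfers $k_jc_j$ and $-\mu_{(j)}$ respectively, so they have infinite order by (H). Apply Lemma 1 to both fillings and pull back using (3). This gives
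$$\prod_j(1-[c_j])\,\mathcal Z(f)=\pm\phi_*\Lambda,\qquad \prod_j(1-[-\mu_{(j)}])\,\mathcal Z(f')=\pm\phi'_*\Lambda.\tag{9}$$

The function $\Lambda$ is supported on $G$-fixed structures. By (H), the fixed structures in $e+H_1(Y)$ are exactly
$$e(a,b)=e+\sum_j(a_j\lambda_{(j)}+b_j\mu_{(j)}),\qquad a,b\in\mathbb Z^m.$$
Their images under the filling maps are
$$\phi(e(a,b))=\mathfrak s+\sum_ja_jc_j,\qquad \phi'(e(a,b))=\mathfrak s'+\sum_j(b_j+\rho-a_jQ)\mu_{(j)}.$$

Since $\mathcal Z(f)$ and $\mathcal Z(f')$ are finitely supported, we can invert the factors in (9) by geometric series. Using the linear independence in (H), we obtain
$$\mathcal Z(f)(\mathfrak s)=\pm\sum_{\substack{a,b\\ a_j\le0\ \text{for all }j}}\Lambda(e(a,b)),$$
$$\mathcal Z(f')(\mathfrak s')=\pm\sum_{\substack{a,b\\ a_jQ\le b_j+\rho\ \text{for all }j}}\Lambda(e(a,b)).$$
On the support of $\Lambda$ we have $0<b_j+\rho<Q$. So the two summation conditions agree. ∎

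## 7. The sign for odd order

Let $n$ be odd. We may assume that no arc is turning.

Every real representation of $G$ splits naturally as $V^G\oplus V'$. The summand $V'$ has a natural complex structure, for which the eigenvalues of $f$ have positive imaginary part. So orientations of $V$ correspond to orientations of $V^G$. Since transfer identifies $H_*(\bar M,\bar R_-;\mathbb R)$ with $H_*(M,R_-;\mathbb R)^G$, this defines *corresponding* homology orientations.

Turaev's sign correction identifies homology orientations with orientations of the real handle chain complex. In these terms, the torsion is computed from any positively ordered and oriented set of handles. The parity of a generator is given by its intersection sign with respect to such a set [FJR, §§2.4, 3.3, 3.4]. This identification commutes with taking $G$-invariants, because the complementary summand is a chain complex of complex vector spaces.

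We now check the sign in each of the three steps.

**Proposition 4.** Choose the lifts of $f$ to the Pin structures to have odd order. This gives the normalized $f_*$, and the lifts act by $+1$ on every fixed line $o(x)$. The intersection signs of $x$ and $\bar x$ agree, because the determinant of an equivariant automorphism on $V'$ is positive. So the sign is $+$.

**Lemma 5.** The real handle complexes are unchanged by drilling, both upstairs and downstairs. The map $f_*^n$ is multiplication by $f^{n-1}(\Theta)\cdots f(\Theta)\Theta$, where $\Theta=\Theta_{f\beta,\beta}$. This product is plus or minus the unit, and it is computed by polygons supported in $P$. So one choice of $\Theta$ normalizes both $f_*$ and $f^\circ_*$. Both signs in Lemma 5 are then $+$.

**The surgery.** Fix corresponding homology orientations for $N$ and $\bar N$. Orient the handle complex of each filling by appending the new 2-handles and 3-handles in matching orders. Orient the 3-handles by the ambient orientation, and coorient the meridian discs by the cores. The sign in Lemma 1 is then the same for $\bar M$ and $\bar M'$. So the sign in Lemma 8 is $+$.

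By sign-refined multiplicativity [Tu], the resulting homology orientation of a filling $X$ of $N$ is the one given by the exact sequence of $(X,N,R_-)$, up to a sign depending only on the parities of the ranks of the chain and homology groups. Passing to the quotient preserves these parities, and the exact sequence is equivariant. So the orientations of $M$ and $\bar M$ correspond, as do those of $M'$ and $\bar M'$.

The spiral runs parallel to $\mu_i$ with the same negative side, and the 3-handles cancel in the same way in both fillings. Hence $x$ and $x'$ have the same intersection sign, and the isomorphism of Lemma 7 preserves parity. Finally, on any summand of Lemma 7 that is nonzero over $\mathbb Q$, the sign in Lemma 6 is $+$, because $f_*^n$ and $(f'_*)^n$ are the identity and $n$ is odd.

Thus both signs in (8) are $+$. This completes the proof of Theorem A. ∎

## 8. Periodic L-space knots

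Let $f$ be a period or free period of order $n\ge2$ of a knot $K\subset S^3$. Let $E$ be the knot exterior, with meridian $\mu$ and Seifert longitude $\lambda$.

Since $G$ acts freely on $K$, its action on $\partial E$ is generated by a translation by $(\lambda+j\mu)/n$ for some $j$. For positive $Q\equiv j\pmod n$, we can therefore give $E$ two invariant sutures of slope $\lambda+Q\mu$. Call the resulting sutured manifold $M_Q$. Identify $\mathbb Z[\mathrm{Spin}^c(M_Q)]$ with $\mathbb Z[t^{\pm1}]$ by choosing an origin.

**Proposition 9.** *For the action on $M_Q$,*
$$\mathcal L(f)\doteq\Delta_f(t)\,\frac{1-t^Q}{1-t},$$
*where $\Delta_f(t)=\Delta_{\bar K}(t^n)\Delta_{T(n,\ell)}(t)$ for a period, and $\Delta_f=\Delta_{\bar K}$ for a free period.*

*Proof.* Consider a manifold with torus boundary, first homology $\mathbb Z$ and Alexander polynomial $\Delta$, with two sutures of class $q\ne0$. Its sutured torsion is
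$$\Delta(t)\,\frac{1-t^q}{1-t}.\tag{10}$$
This follows from multiplicativity, since the manifold has torsion $\Delta(t)/(1-t)$ and the annulus $R_-$ has torsion $1/(1-t^q)$; compare [FJR, Example 8.1].

In both cases $H_1(E/G)\cong\mathbb Z$. In the free case this holds because $K$ is connected, so that $\bar K$ generates $H_1(S^3/G)$. In both cases the transfer of a quotient suture is a suture, of class $Q$.

For a period, the transfer sends a generator of $H_1(E/G)$ to $t^n$. There is one branch circle. It has order $n$, and its preimage has class $\ell$, which is coprime to $n$. Theorem A gives
$$\mathcal L(f)\doteq\Delta_{\bar K}(t^n)\,\frac{1-t^Q}{1-t^n}\cdot\frac{1-t^{n\ell}}{1-t^\ell}.$$
This is the stated formula, because
$$\Delta_{T(n,\ell)}(t)\doteq\frac{(1-t^{n\ell})(1-t)}{(1-t^n)(1-t^\ell)}.$$

For a free period, $\pi_*\mu$ is $n$ times a generator and $\pi^!\pi_*\mu=n\mu$. So the transfer sends that generator to $t$. There is no branching, and Theorem A with (10) gives the formula. ∎

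*Proof of Theorem B.* After mirroring, assume $K$ has a positive L-space surgery. For large $Q$, the dual knot in $S^3_Q(K)$ is Floer simple [Hed, RR]. This means that $\dim_{\mathbb F_2}SFH(M_Q;\mathbb F_2)=Q$. Hence $SFH(M_Q)\otimes\mathbb Q$ has dimension at most $Q$.

By (1) and (10), its total Euler characteristic is $\pm Q$. So it has dimension exactly $Q$ and lies in a single parity.

Since $\Delta_f(1)=\pm1$, Proposition 9 shows that $f_*$ has total trace $\pm Q$. A finite-order automorphism of a $Q$-dimensional rational vector space with trace $\pm Q$ is $\pm\mathrm{id}$. Therefore $\mathcal L(f)=\pm Z(M_Q)$. Comparing Proposition 9 with (10) gives $\Delta_K\doteq\Delta_f$, which proves both formulas.

Now let $z\in\mathbb C^*$ be a root of $\Delta_{\bar K}$ that is not a root of unity. We claim that $z^n$ is also a root of $\Delta_{\bar K}$.

For a period, $\Delta_{\bar K}$ divides $\Delta_K$ by Murasugi's theorem [Mu]. So $z$ is a root of $\Delta_{\bar K}(t^n)\Delta_{T(n,\ell)}(t)$. The roots of the second factor are roots of unity, and the claim follows.

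For a free period, Hartley's formula [Ha] reads $\Delta_K(t^n)\doteq\prod_{\zeta^n=1}\Delta_{\bar K}(\zeta t)$. So $z^n$ is a root of $\Delta_K\doteq\Delta_{\bar K}$.

Iterating the claim gives infinitely many distinct roots $z,z^n,z^{n^2},\dots$, which is impossible. So all roots of $\Delta_{\bar K}$ are roots of unity, and hence so are all roots of $\Delta_K\doteq\Delta_f$. Since $\Delta_K(1)=\pm1$, it is a product of cyclotomic polynomials. ∎
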